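\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\hfill$\Box$\medskip}
\def\phi{\varphi}

\begin{document}

\title{Strong convergence of the alternating split Bregman algorithm in conductivity imaging, and its failure for general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the alternating split Bregman algorithm for minimizing $\int_\Omega a|\nabla v|$ with prescribed boundary values. Moradifam, Nachman and Timonov proved that it converges weakly in $H^1$. We show that when $a=|J|>0$ is the magnitude of a current, the potentials converge strongly in $W^{1,p}$ for every $p<2$, the currents converge strongly in $L^2$, and the computed conductivities converge in measure. The conductivity need only be measurable and bounded away from zero and infinity. For H\"older conductivities and $C^{1,\alpha}$ data we obtain strong convergence in $H^1$ if $J$ has no zeros; interior zeros are allowed in the plane, and nondegenerate zeros in higher dimensions. For general weights strong convergence is false: in every dimension $n\ge3$ we construct smooth data for which the gradients of the iterates do not converge even in measure.
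\end{abstract}

\section{Introduction}

Electrical Impedance Tomography recovers the conductivity of a body from boundary measurements, and its instability limits the resolution of the images. Hybrid methods address this by adding interior data. In Current Density Impedance Imaging one imposes a voltage $f$ on the boundary and measures, inside the body, the magnitude of the current $J=-\sigma\nabla u$. The potential $u$ then solves the weighted least gradient problem
\begin{equation}\label{P}
\min\Big\{\int_\Omega a|\nabla v| :\ v\in H^1(\Omega),\ v|_{\partial\Omega}=f\Big\}
\end{equation}
with $a=|J|$ \cite{NTT}, and the conductivity is $\sigma=a/|\nabla u|$.

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain, $0\le a\in L^2(\Omega)$, $f\in H^{1/2}(\partial\Omega)$ and $\lambda>0$. Moradifam, Nachman and Timonov \cite{MNT} applied the following method of Goldstein and Osher \cite{GO} to \eqref{P}.

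\medskip
{\bf Algorithm 1 (Alternating split Bregman algorithm).} Choose $b^0,d^0\in(L^2(\Omega))^n$. For $k\ge0$:
\begin{enumerate}
\item Solve $\Delta v^{k+1}=\nabla\cdot(d^k-b^k)$, $v^{k+1}|_{\partial\Omega}=f$, and put $z=\nabla v^{k+1}+b^k$.
\item Let $d^{k+1}=\max\{|z|-a/\lambda,0\}\,z/|z|$, with $d^{k+1}=0$ where $z=0$.
\item Let $b^{k+1}=z-d^{k+1}$.
\end{enumerate}
(In \cite{MNT} the variables are $v^k-u_f$, $d^k-\nabla u_f$ and $b^k$, where $u_f$ is an extension of $f$.)

The main theorem of \cite{MNT} states that if \eqref{P} has a solution, then $v^k,d^k,b^k$ converge weakly and the limit of $v^k$ is a solution. If $a=|J|>0$ a.e.\ comes from a H\"older conductivity in a $C^{1,\alpha}$ domain with connected boundary, the limits are $u$, $\nabla u$ and $-J/\lambda$. The output of the method, however, is $a/|\nabla v^k|$, and weak convergence does not give its convergence. In this paper we study whether the iterates converge in norm. Our assumption for the imaging problem is the following.
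\begin{itemize}
\item[(H)] $\partial\Omega$ is connected; $\sigma$ is measurable with $0<\sigma_0\le\sigma\le\sigma_1<\infty$; $u\in H^1(\Omega)$ solves $\nabla\cdot(\sigma\nabla u)=0$, $u|_{\partial\Omega}=f$; $J=-\sigma\nabla u$; and $a=|J|>0$ a.e.
\end{itemize}

\begin{theorem}\label{T1}
Assume {\rm(H)}. For all $b^0,d^0$ and all $1\le p<2$,
\[
\|v^k-u\|_{W^{1,p}(\Omega)}\to0,\qquad \|d^k-\nabla u\|_{L^p(\Omega)}\to0,\qquad \sum_k\|\lambda b^k+J\|^2_{L^2(\Omega)}<\infty .
\]
In particular $a/|\nabla v^k|\to\sigma$ in measure.
\end{theorem}

With some regularity we reach $p=2$.

\begin{theorem}\label{T2}
Assume {\rm(H)} and $J\in (L^q(\Omega))^n$ for some $q>n$. Let $x_0\in\overline\Omega$ satisfy one of the following conditions, where $0<\alpha<1$.
\begin{itemize}
\item[(a)] Near $x_0$, $u$ is the restriction of a $C^{1,\alpha}$ function, and $\nabla u(x_0)\neq0$.
\item[(b)] $n\ge3$; near $x_0$, $u$ is the restriction of a $C^3$ function; $\nabla u(x_0)=0$; and the Hessian at $x_0$ is nonsingular and indefinite.
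\item[(c)] $n=2$, $x_0\in\Omega$, and $\sigma$ is $C^\alpha$ near $x_0$.
\end{itemize}
Then $x_0$ has a neighborhood $U$ such that, for all $b^0,d^0$, both $\nabla v^k$ and $d^k$ converge to $\nabla u$ strongly in $L^2(U\cap\Omega)$.
\end{theorem}

At an interior point a nonsingular Hessian is indefinite, by the maximum principle. If $\partial\Omega$ and $f$ are $C^{1,\alpha}$ and $\sigma\in C^\alpha(\overline\Omega)$, then $u\in C^{1,\alpha}(\overline\Omega)$ \cite[Theorem 8.34]{GT}. Covering $\overline\Omega$ by finitely many neighborhoods gives the following.

\begin{corollary}\label{C}
Assume {\rm(H)}, with $\partial\Omega$ and $f$ of class $C^{1,\alpha}$ and $\sigma\in C^\alpha(\overline\Omega)$. Suppose that $J\ne0$ on $\partial\Omega$. If $n\ge3$, suppose also that at each zero of $J$, if there are any, $u$ is locally $C^3$ with nonsingular Hessian. Then $v^k\to u$ strongly in $H^1(\Omega)$, and $d^k\to\nabla u$, $\lambda b^k\to-J$ strongly in $L^2(\Omega)$.
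\end{corollary}

For general weights, weak convergence of $v^k$ cannot be improved to norm convergence in any $W^{1,p}$.

\begin{theorem}\label{T3}
Let $n\ge3$. For every $\Omega$ and $\lambda$ there are $a,u_f\in C^\infty(\overline\Omega)$, $a\ge0$, such that \eqref{P} with $f=u_f|_{\partial\Omega}$ has a solution in $C^\infty(\overline\Omega)$, but for $b^0=0$, $d^0=\nabla u_f$ neither $\nabla v^k$ nor $d^k$ converges in measure.
\end{theorem}

\begin{remark}\rm
We do not know whether $p=2$ can be allowed in Theorem \ref{T1} under (H) alone, nor whether Theorem \ref{T3} holds for $n=2$.
\end{remark}

Algorithm 1 is Douglas--Rachford splitting for the dual problem \cite{Se}, and the proofs in \cite{MNT,MN} rest on the weak convergence theorems of Lions and Mercier \cite{LM} and Svaiter \cite{Sv}. We know of no earlier result on norm convergence of $\nabla v^k$. The classical criteria of Bruck \cite{Br} and Baillon \cite{Ba1} require symmetry about a solution, which \eqref{P} lacks. The stability estimates of Lopez and Moradifam \cite{LoM} compare potentials of two regular conductivities with nonvanishing currents, so they do not apply to the iterates. We do use two ideas present in their work: controlling the current by the duality gap, and estimating along level sets of $u$.

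In abstract Hilbert spaces, B\`ui and Combettes \cite{BC} and B\`ui, Luo and Wang \cite{BLW} showed that Douglas--Rachford splitting may converge only weakly, using Hundal's cone \cite{Hu}. Like that cone and Baillon's example \cite{Ba2}, our example turns the error through infinitely many directions with little loss of norm. The new point is to do this with a smooth scalar weight.

Our approach to the positive results is to treat oscillation and concentration separately. Oscillation is excluded by an anisotropic div--curl lemma in $L^1$. Its proof uses weak type estimates, in the manner of Allard's constancy lemma \cite{Al} and of \cite{DR}; see \cite{CDM} for a different $L^1$ div--curl lemma. Concentration is excluded by showing that a mollified energy of the error is almost nondecreasing.

The paper is organized as follows. Section 2 derives the basic estimates from the dual problem. Sections 3, 4 and 5 prove Theorems \ref{T1}, \ref{T2} and \ref{T3}, respectively.

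\section{The dual problem}

Dividing $a$ and $\sigma$ by $\lambda$, we assume $\lambda=1$. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2$. Let $P$ be the orthogonal projection onto $\nabla H^1_0(\Omega)$, so that $Q=Id-P$ projects onto the divergence free fields. In Algorithm 1, $b^{k+1}(x)$ is the projection of $z(x)$ onto the ball of radius $a(x)$. Hence
\begin{equation}\label{ball}
|b^k|\le a,\qquad b^k\cdot d^k=a|d^k|\qquad(k\ge1).
\end{equation}

The first lemma is the usual nonexpansiveness estimate.

\begin{lemma}\label{Lne}
Let $\epsilon^k$ and $\beta^k$ be the differences of the fields $d^k$ and $b^k$ in two runs with the same $a,f$, and let $y^k=\epsilon^k+\beta^k$. Then $y^{k+1}=P\epsilon^k+Q\beta^k$. For $k\ge1$ we have $\epsilon^k\cdot\beta^k\ge0$ and
\begin{equation}\label{tau}
\tau_k:=\tfrac12\big(\|y^k\|^2-\|y^{k+1}\|^2\big)=\ip{\epsilon^k}{\beta^k}+\tfrac12\|Q\epsilon^k\|^2+\tfrac12\|P\beta^k\|^2 .
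\end{equation}
In particular $\|\epsilon^k\|^2+\|\beta^k\|^2\le\|y^1\|^2$ and $\sum_{k\ge1}\tau_k\le\frac12\|y^1\|^2$.
\end{lemma}
{\bf Proof.} The difference of the fields $\nabla v^{k+1}$ is $P(\epsilon^k-\beta^k)$, and adding $\beta^k$ gives $y^{k+1}$. The sign of $\epsilon^k\cdot\beta^k$ follows from \eqref{ball}. Expanding the squares gives \eqref{tau}.\eop

Call $(u,\bar b)$ an \emph{optimal pair} if $u\in H^1(\Omega)$ has trace $f$ and
\[
\nabla\cdot\bar b=0,\qquad |\bar b|\le a,\qquad \bar b\cdot\nabla u=a|\nabla u| .
\]
Thus $\bar b$ solves the dual problem of \cite{MNT}. For such a pair put
\[
\Psi(\xi)=a|\xi|-\bar b\cdot\xi,\qquad E(\phi)=\int_\Omega\Psi(\nabla u+\nabla\phi),\quad \phi\in H^1_0(\Omega).
\]
The integrand $\Psi$ is nonnegative, positively homogeneous and subadditive, and $\Psi(\nabla u)=0$. The functional $E$ is convex and equals $\int a|\nabla(u+\phi)|-\int a|\nabla u|$, so $u$ solves \eqref{P}.

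An optimal pair is a stationary run of the algorithm. From now on we take
\[
\epsilon^k=d^k-\nabla u,\qquad \beta^k=b^k-\bar b,\qquad \mu^k=-\beta^k\cdot\nabla u,
\]
and define $w^k\in H^1_0(\Omega)$ by $\nabla w^k=P\epsilon^k$. For $k\ge1$, \eqref{ball} and Lemma \ref{Lne} give
\begin{equation}\label{basic}
\mu^k\ge0,\qquad \epsilon^k\cdot\beta^k=\Psi(d^k)+\mu^k,\qquad \nabla w^k=\nabla w^{k-1}-P\beta^k .
\end{equation}
The fields $d^k-\nabla u$ and $\nabla(v^{k+1}-u)$ differ from $\nabla w^k$ by $Q\epsilon^k$ and $-P\beta^k$, which tend to $0$ in $L^2$. \emph{It therefore suffices to study $\nabla w^k$.}

Since $\beta^l\cdot\nabla\phi\le\Psi(\nabla u+\nabla\phi)+\mu^l$, summing \eqref{basic} yields
\begin{equation}\label{test}
\ip{\nabla(w^j-w^k)}{\nabla\phi}\le(k-j)E(\phi)+\sum_{l=j+1}^k\tau_l\qquad(0\le j\le k,\ \phi\in H^1_0(\Omega)).
\end{equation}

Under (H) we take $\bar b=\sigma\nabla u$. Then $\Psi(\xi)=\sigma\psi(\nabla u,\xi)$, where
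\[
\psi(p,q)=|p||q|-p\cdot q=\inf_{t>0}\tfrac12|tp-q/t|^2 .
\]
For any matrix $T$ and any $p'\ne0$, these formulas imply
\begin{gather}
\psi(p,p+q)\le\tfrac12|q|^2,\qquad |p\wedge q|^2\le2|p||q|\,\psi(p,q),\label{psi1}\\
\psi(Tp,Tq)\le\|T\|^2\psi(p,q),\qquad \psi(p,q)\le2\psi(p',q)+|q|\,|p-p'|^2/|p'|.\label{psi2}
\end{gather}
For the last inequality take $t^2=|q|/|p'|$.

Choose $k_i\in[2^i,2^{i+1})$ minimizing $\tau_k$ in that range, and put
\[
w_i=w^{k_i},\qquad \delta_i=\sum_{2^i\le k<2^{i+2}}\tau_k .
\]
Then $\sum\delta_i<\infty$ and $\tau_{k_i}\le2^{-i}\delta_i$.

\begin{lemma}\label{Ldy}
Assume {\rm(H)}. Then $\|\beta^k\|^2\le C\tau_k$ for $k\geq1$, and
\[
2^iE(w_i/2)+2^i\|\nabla u\wedge\nabla w_i\|_{L^1}^2+\max_{k_i\le k\le k_{i+1}}\|\nabla(w^k-w_i)\|^2\le C\delta_i .
\]
\end{lemma}
{\bf Proof.} Since $|b^k|\le|\bar b|$, we have $|\beta^k|^2\le-2\beta^k\cdot\bar b=2\sigma\mu^k$. This proves the first claim. By subadditivity and \eqref{psi1},
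\[
2E(w^k/2)=\int_\Omega\Psi(d^k+\nabla u-Q\epsilon^k)\le\int_\Omega\Psi(d^k)+C\|Q\epsilon^k\|^2\le C\tau_k .
\]
This bounds the first term. The second follows from \eqref{psi1} and the Cauchy--Schwarz inequality, as $w_i$ is bounded in $H^1$. For the third, if $k\geq k_i$,
\[
\|\nabla w^k\|^2\le\|y^{k+1}\|^2\le\|y^{k_i+1}\|^2\le\|\nabla w_i\|^2+C\tau_{k_i}.
\]
Hence $\|\nabla(w^k-w_i)\|^2\le2\ip{\nabla(w_i-w^k)}{\nabla w_i}+C\tau_{k_i}$. Now apply \eqref{test} with $\phi=w_i/2$.\eop

\section{Convergence analysis}

In this section we prove Theorem \ref{T1}. We begin with a Poincar\'e inequality along the level sets of $u$.

\begin{lemma}\label{Lpo}
Assume {\rm(H)}. For each $\eta>0$ there is $C_\eta$ such that, for $0\le\zeta\in H^1_0\cap L^\infty$,
\[
\int_\Omega\zeta\sigma|\nabla u|^2\le\eta\|\zeta\|_{L^\infty}+C_\eta\int_\Omega|\nabla u\wedge\nabla\zeta| .
\]
If $J\in L^q$ with $q>n$, the first term on the right can be dropped, and $\zeta$ need not be bounded.
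\end{lemma}
{\bf Proof.} Let $\bar b\in L^q$, $2\le q<\infty$. Take a ball $B\supset\overline\Omega$. Since $\partial\Omega$ is connected, $\Omega'=B\setminus\overline\Omega$ is a connected Lipschitz domain. For $\phi\in W^{1,q'}(B)$, the number $\int_\Omega\bar b\cdot\nabla\phi$ depends only on $\phi|_{\Omega'}$ and vanishes on constants. By extension and Poincar\'e's inequality it is bounded by $C\|\nabla\phi\|_{L^{q'}(\Omega')}$. The Hahn--Banach theorem therefore extends $\bar b$ to a compactly supported divergence free field in $L^q(\R^n)$.

Let $A_{jl}=\partial_l\Delta^{-1}\bar b_j-\partial_j\Delta^{-1}\bar b_l$. Then $A\in W^{1,q}_{loc}$ is antisymmetric and $\sum_l\partial_lA_{jl}=\bar b_j$. A mollification $\tilde A$ of $A$ satisfies
\[
\sum_{j,l}\int_\Omega\zeta\,\partial_l\tilde A_{jl}\,\partial_ju=-\sum_{j,l}\int_\Omega\tilde A_{jl}\,\partial_l\zeta\,\partial_ju\le C\|\tilde A\|_{L^\infty(\Omega)}\int_\Omega|\nabla u\wedge\nabla\zeta| .
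\]
Choosing $\tilde A$ close to $A$ in $H^1(\Omega)$ proves the first claim. If $q>n$, then $A$ is bounded and $C_\eta$ is independent of $\eta$. Unbounded $\zeta$ are handled by truncation.\eop

The next lemma is the main step. It uses no regularity of the level sets.

\begin{lemma}\label{Ldc}
Let $u\in H^1(\Omega)$ with $\nabla u\ne0$ a.e., and let $0<s_i\to0$. Let $w_i$ be bounded in $H^1(\Omega)$ and let $Z_i\in(L^2(\Omega))^n$ be divergence free. Suppose that
\begin{enumerate}
\item $w_i/s_i\to0$ in measure;
\item $\|\nabla u\wedge\nabla w_i\|_{L^1}=o(s_i)$ and $\|Z_i\|_{L^1}=o(1/s_i)$;
\item $(\nabla w_i-Z_i)\cdot\nabla u$ converges in $L^1(\Omega)$ to some $G$.
\end{enumerate}
Then $\nabla w_i\to0$ in measure.
\end{lemma}
{\bf Proof.} Fix $\eta,\kappa\in(0,1)$. Suppose that a ball $B\subset\Omega$ and a vector $p$ satisfy
\begin{equation}\label{good}
p\cdot\nabla u\neq0\ \hbox{ a.e.},\qquad \int_B|\nabla u-p|^2\le\eta^2|p|^2|B| .
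\end{equation}
We shall prove, with $C=C(n)$, that
\begin{equation}\label{claim}
|\{x\in B:|\nabla w_i|>\kappa\}|\le C\eta|B|+C\eta\kappa^{-1}|B|^{1/2}\|\nabla w_i\|_{L^2(B)}+o(1).
\end{equation}
This suffices. By Fubini's theorem almost every $p$ satisfies the first condition in \eqref{good}. By the Lebesgue and Vitali theorems, finitely many disjoint balls satisfying \eqref{good} cover $\Omega$ up to measure $\eta$. Summing \eqref{claim} gives $\limsup_i|\{|\nabla w_i|>\kappa\}|\le C'\eta/\kappa$ with $C'$ independent of $\eta$, and we let $\eta\to0$.

After rotating and dividing $u$ by $|p|$, we may assume $p=\e_n$. Take $\chi\in C_c^\infty(B)$, $0\le\chi\le1$, equal to $1$ outside a subset of $B$ of measure $\eta|B|$. Put $s=s_i$ and $g=\chi\max\{-s,\min\{w_i,s\}\}$. By hypotheses 1 and 2,
\begin{equation}\label{g}
\|g\|=o(s),\qquad \|\nabla u\wedge\nabla g\|_{L^1}=o(s),\qquad \|\nabla g-\chi\nabla w_i\|_{L^1}\to0 .
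\end{equation}
By hypothesis 3,
\begin{equation}\label{R}
\partial_ng=\chi Z_i\cdot\nabla u+\chi G+R,\qquad \|R\|_{L^1}\le\eta|B|^{1/2}\|\nabla w_i\|_{L^2(B)}+o(1).
\end{equation}

Let $\Phi(x)=(x_1,\dots,x_{n-1},u(x))$. By the area formula on lines parallel to $\e_n$, the push-forward of $h\,dx$, for $h\in L^1(B)$, has the density
\[
\Phi_*h(y)=\sum_{x\in B,\ \Phi(x)=y}\frac{h(x)}{|\partial_nu(x)|},\qquad \|\Phi_*h\|_{L^1(\R^n)}\le\|h\|_{L^1(B)} .
\]
If $V$ and $\nabla\cdot V$ are in $L^2$ and compactly supported in $B$, testing with $\Theta\circ\Phi$, $\Theta\in C_c^\infty(\R^n)$, gives
\begin{equation}\label{push}
\sum_{j<n}\partial_j\Phi_*V_j+\partial_n\Phi_*(V\cdot\nabla u)=\Phi_*(\nabla\cdot V).
\end{equation}
Put $m=\Phi_*(\partial_ng)$, $D_j=\partial_j$ for $j<n$, and $D_n=s\partial_n$. Let $[o]$ denote any sequence tending to $0$ in $L^1(\R^n)$. Apply \eqref{push} to $V=g\e_n$, to $V=\partial_ng\,\e_j-\partial_jg\,\e_n$, and to $V=\chi Z_i$. By \eqref{g} and hypothesis 2 we obtain
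\[
m=D_n[o],\qquad D_jm=D_n[o]\quad(j<n),\qquad D_n\Phi_*(\chi Z_i\cdot\nabla u)=[o]+\sum_{j<n}D_j[o].
\]
Mollifying the fixed function $\Phi_*(\chi G)$ at scale $\sqrt s$ shows that $D_n\Phi_*(\chi G)=D_n[o]+[o]$. Together with \eqref{R}, these identities give
\[
\Big(1-\sum_{j\le n}D_j^2\Big)m=-D_n^2\Phi_*R+\sum_{|\gamma|\le2}D^\gamma[o].
\]
For $s=1$ the operators $D^\gamma(1-\sum D_j^2)^{-1}$, $|\gamma|\le2$, are of weak type $(1,1)$, by the Mikhlin--H\"ormander theorem \cite[Chapters II and IV]{St}. Rescaling the last variable shows that the constant does not depend on $s$. Apply this estimate to a mollification of the identity and let the mollification parameter tend to $0$. We get
\begin{equation}\label{weak}
|\{|m|>\kappa/9\}|\le C\kappa^{-1}\|R\|_{L^1}+o(1).
\end{equation}

Let $Y\subset B$ be the set where the one-dimensional maximal function of $|\nabla u-\e_n|1_B$, in the direction $\e_n$, is at most $1/2$. Then $|B\setminus Y|\le C\eta^2|B|$. For a.e.\ $x\in Y$ we have $|\nabla u(x)-\e_n|\le1/2$, and $x$ is the only preimage of $\Phi(x)$ in $B$. Thus, a.e.\ on $Y$, $m\circ\Phi=\partial_ng/\partial_nu$ and
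\[
|\nabla g|\le3|\partial_ng|+2|\nabla u\wedge\nabla g|\le\tfrac92|m\circ\Phi|+2|\nabla u\wedge\nabla g| .
\]
Also $|\Phi(Y')|\ge|Y'|/2$ for measurable $Y'\subset Y$. Now \eqref{claim} follows from \eqref{g}, \eqref{R} and \eqref{weak}.\eop

{\bf Proof of Theorem \ref{T1}.} Lemma \ref{Ldy} gives $\sum\|\beta^k\|^2<\infty$, which is the assertion about $b^k$. We apply Lemma \ref{Ldc} with
\[
s_i=2^{-i/2},\qquad Z_i=\sum_{k=1}^{k_i}Q\beta^k .
\]
Square summability gives $\|Z_i\|=o(1/s_i)$, and Lemma \ref{Ldy} gives $\|\nabla u\wedge\nabla w_i\|_{L^1}=o(s_i)$. Lemma \ref{Lpo} with $\zeta=\min\{|w_i|/s_i,1\}$ then shows that $w_i/s_i\to0$ in measure. Finally, by \eqref{basic},
\[
(\nabla w_i-Z_i)\cdot\nabla u=\nabla w^0\cdot\nabla u+\sum_{k=1}^{k_i}\mu^k ,
\]
which converges in $L^1$ because $\|\mu^k\|_{L^1}\le\tau_k$.

Hence $\nabla w_i\to0$ in measure, and by Lemma \ref{Ldy} so does the whole sequence $\nabla w^k$. Being bounded in $L^2$, it tends to $0$ in $L^p$ for $p<2$. The statement about $\sigma$ follows since $\nabla u\ne0$ a.e.\eop

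\section{Convergence in $H^1$}

In this section we prove Theorem \ref{T2}, and we assume (H) and $J\in L^q$, $q>n$. Since $a>0$ a.e., the fields $d^0$ with $d^0/a$ bounded are dense in $L^2$. By Lemma \ref{Lne}, the initial data for which the conclusion holds on a given $U$ form a closed set. We may therefore assume $|d^0|\le Ca$.

\begin{lemma}\label{Lsp}
\begin{itemize}
\item[(i)] For $\phi\in H^1_0\cap L^\infty$,
\[
\int_\Omega\phi^2|\nabla u|^2+\int_\Omega|\nabla u\wedge\nabla(\phi^2)|\le C(1+\|\phi\|_{L^\infty})E(\phi).
\]
\item[(ii)] We can write $w_i=2p_i+2g_i$ with $p_i$ bounded in $H^1_0\cap L^\infty$ and $2^iE(p_i)+\|\nabla g_i\|^2\le C\delta_i$.
\end{itemize}
\end{lemma}
{\bf Proof.} (i) Let $Y$ be the second integral. By Lemma \ref{Lpo} the first is at most $CY$. Since $\int\phi^2\,\bar b\cdot\nabla\phi=0$,
\[
\int\phi^2a|\nabla(u+\phi)|=\int\phi^2\Psi(\nabla u+\nabla\phi)+\int\phi^2\sigma|\nabla u|^2\le\|\phi\|_{L^\infty}^2E(\phi)+CY .
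\]
By \eqref{psi1}, $Y^2$ is at most $CE(\phi)$ times the left side. This proves (i).

(ii) The function $u$ is bounded, since $q>n$. Let $u+p_i$ be the truncation of $v=u+w_i/2$ to $[\inf u,\sup u]$, and let $g_i=v-u-p_i$. At a.e.\ point one of $\nabla(u+p_i)$, $\nabla g_i$ equals $\nabla v$ and the other vanishes. Hence
\[
E(p_i)+\int a|\nabla g_i|=E(w_i/2)\le C2^{-i}\delta_i .
\]
By \eqref{basic}, and because $|\beta^k|\le2a$,
\[
\|\nabla g_i\|^2=\ip{\nabla v}{\nabla g_i}=\tfrac12\Big\langle\nabla u+d^0-\sum_{k=1}^{k_i}\beta^k,\nabla g_i\Big\rangle\le C2^i\int a|\nabla g_i|\le C\delta_i .
\]
\eop

Let $\chi$ be a Lipschitz function with $0\le\chi\le1$ and $|\nabla\chi|\le C|\nabla u|$ in $\Omega$. Let $H_\chi$ be the space of functions in $H^1_0(\Omega)$ supported in $\supp\chi$.

\begin{proposition}\label{Pcr}
Suppose that for large $l$ there are uniformly bounded linear maps $M_l:H_\chi\to H^1_0(\Omega)$ with the following properties.
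\begin{itemize}
\item[(M1)] $M_l\phi\to\phi$ in $H^1$ for each $\phi\in H_\chi$.
\item[(M2)] $E(M_l\phi/2)\le CE(\phi)+Cl4^{-l}$, uniformly on bounded subsets of $H_\chi\cap L^\infty$.
\item[(M3)] $\|\nabla M_l\phi\|^2\le Cl4^lE(\phi)$, uniformly on the same sets.
\item[(M4)] The forms $\mathcal B_N(\phi,\phi')=\frac1N\sum_{l=N+1}^{2N}\ip{\nabla\phi}{\nabla M_l(\chi\phi')}$ on $H^1_0(\Omega)$ satisfy
\begin{multline*}
|\mathcal B_N(\phi,\phi')-\mathcal B_N(\phi',\phi)|\le C\big(N^{-1}\|\nabla\phi\|\|\nabla\phi'\|\\
+\|\phi\nabla\chi\|\|\nabla\phi'\|+\|\phi'\nabla\chi\|\|\nabla\phi\|\big).
\end{multline*}
\end{itemize}
Then $\int\chi|\nabla w^k|^2\to0$.
\end{proposition}
{\bf Proof.} Lemmas \ref{Ldy} and \ref{Lpo} give $\int|w_i||\nabla\chi|^2\le C2^{-i/2}$. Interpolating with the Sobolev inequality, we get $\|w_i\nabla\chi\|\le C2^{-\theta i}$ for some $\theta>0$.

Put $\phi_i=\chi p_i/2$, so that $\chi w_i=4\phi_i+2\chi g_i$. We have
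\[
2\nabla(u+\phi_i)=\chi\nabla(u+p_i)+(1-\chi)\nabla u+(\nabla u+p_i\nabla\chi).
\]
So \eqref{psi1} and Lemma \ref{Lsp} give $2E(\phi_i)\le E(p_i)+C\|p_i\nabla\chi\|^2\le C2^{-i}\delta_i$.

Let $\Delta_i=w_i-w_{i+1}$, so that $\|\nabla\Delta_i\|^2\le C\delta_i$. For $N<l\le2N$ we estimate $t_l=\ip{\nabla\Delta_i}{\nabla M_l\phi_i}$ in three ranges.
\begin{itemize}
\item If $2l\ge i+3\log_2N$, then \eqref{test} and (M2) give $t_l\le C(\delta_i+N^{-2})$.
\item If $2l\le i-3\log_2N$, then (M3) gives $t_l\le C\delta_i$.
\item For the remaining $O(\log N)$ values of $l$, we use $t_l\le C\delta_i^{1/2}$.
\end{itemize}
Averaging over $l$ and adding the contribution of $g_i$, we obtain
\[
\mathcal B_N(\Delta_i,w_i)\le C(\delta_i+N^{-2}\log^2N).
\]
By (M4) it follows that
\begin{align*}
\mathcal B_N(w_i,w_i)-\mathcal B_N(w_{i+1},w_{i+1})&=\mathcal B_N(\Delta_i,w_i)+\mathcal B_N(w_i,\Delta_i)-\mathcal B_N(\Delta_i,\Delta_i)\\
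&\le C(\delta_i+2^{-\theta i}+N^{-2}\log^2N).
\end{align*}
Sum over $m\le i<5N$ and let $N\to\infty$. By (M3) and Lemma \ref{Lsp}, $\mathcal B_N(w_{5N},w_{5N})\to0$. By (M1), $\mathcal B_N(w_m,w_m)\to\ip{\nabla w_m}{\nabla(\chi w_m)}$. Therefore
\[
\int\chi|\nabla w_m|^2\le C\sum_{i\ge m}(\delta_i+2^{-\theta i}).
\]
The right side tends to $0$, and Lemma \ref{Ldy} extends this to the whole sequence.\eop

{\bf Proof of Theorem \ref{T2}.} In each case we construct the maps $M_l$ for a cutoff $\chi$ that has small support and equals $1$ near $x_0$. Functions in $H^1_0(\Omega)$ are extended by zero.

\medskip
\emph{Cases {\rm(a)} and {\rm(b)}.} Take $\chi$ smooth. Then $|\nabla\chi|\le C|\nabla u|$, since $\nabla u$ has no zero near $x_0$ except possibly $x_0$. In case (a), let $\Phi$ be a $C^{1,\alpha}$ chart at $x_0$ with last component $u$. In case (b), let $\Phi$ be the identity. Put $X_\xi=\Phi^{-1}(\Phi+\xi)$, so that $DX_\xi=Id+O(|\xi|^\alpha)$.

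As $\partial\Omega$ is Lipschitz, there is an open cone such that, for small $\xi$ in it, $X_\xi$ maps points near $x_0$ outside $\Omega$ to points outside $\Omega$. Let $\rho$ be a smooth probability density compactly supported in this cone, and define
\[
M_l\phi=\int\rho(\xi)\,\phi\circ X_{2^{-l}\xi}\,d\xi .
\]
Then $M_l$ maps $H_\chi$ into $H^1_0(\Omega)$. In the chart it is a mollifier, so it is uniformly bounded, (M1) holds, and $\|\nabla M_l\phi\|\le C2^l\|\phi\|$.

To prove (M4), note that
\[
\nabla M_l(\chi\phi')=M_l(\chi\nabla\phi')+O(2^{-\alpha l}\|\nabla\phi'\|+\|\phi'\nabla\chi\|)\quad\hbox{in }L^2 .
\]
In the chart, $\chi$ and the Jacobian are H\"older, so their square roots commute with the mollifier up to $O(2^{-\alpha l/2})$ in operator norm. It remains to bound the antisymmetric part of the averaged convolution. Since $|\operatorname{Im}\hat\rho(\omega)|\le C\min\{|\omega|,|\omega|^{-1}\}$, its norm is at most
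\[
\sup_\omega\frac1N\sum_l|\operatorname{Im}\hat\rho(2^{-l}\omega)|\le\frac CN .
\]
This proves (M4). Averaging over scales is what allows the one-sided kernel required at the boundary.

In case (a), $u\circ X_\xi=u+\xi_n$. Hence
\[
\nabla u=DX_\xi^T\,(\nabla u)\circ X_\xi,\qquad \nabla(u+\phi\circ X_\xi)=DX_\xi^T\,(\nabla u+\nabla\phi)\circ X_\xi .
\]
By \eqref{psi2}, $E(\phi\circ X_\xi)\le CE(\phi)$, and convexity gives (M2). Lemma \ref{Lsp}(i) gives $\|\phi\|^2\le CE(\phi)$, and so (M3).

In case (b), put $p=\nabla u(x)$, $p'=\nabla u(x+\xi)$ and $q=p'+\nabla\phi(x+\xi)$. By \eqref{psi1} and \eqref{psi2},
\[
\psi\big(p,2p+\nabla\phi(x+\xi)\big)\le\psi(p,q)+\psi(p,2p-p')\le2\psi(p',q)+C|\xi|^2(1+|q|/|p'|).
\]
As $n\ge3$, the function $1/|\nabla u|$ is in $L^2$ near $x_0$. Integration and convexity give (M2).

For (M3), use a $C^1$ Morse chart $y=(y',y'')\in\R^{n'}\times\R^{n''}$ in which $u=u(x_0)+|y'|^2-|y''|^2$. Here $n',n''\ge1$ and $n'+n''\geq3$. The Lipschitz field $V=(|y''|^2y',|y'|^2y'')/|y|^2$ satisfies $V\cdot\nabla u=0$ and $|V|\le|\nabla u|$. With $t=|y'|^2/|y|^2$,
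\[
\nabla\cdot V=n'(1-t)+n''t-4t(1-t)\ge(1-2t)^2+\min\{t,1-t\}\ge c>0 .
\]
Integrating $\phi^2\,\nabla\cdot V$ by parts and using Lemma \ref{Lsp}(i), we obtain
\[
\|\phi\|^2\le C\int|\nabla u\wedge\nabla(\phi^2)|\le CE(\phi),
\]
and (M3) follows.

\medskip
\emph{Case {\rm(c)}.} Near $x_0$, $u$ is $C^{1,\alpha}$, and there is $u^*$ with $\nabla u^*=\sigma(\partial_2u,-\partial_1u)$. The map $\Phi=u^*+\sqrt{-1}\,u$ is quasiregular and nonconstant. By Stoilow factorization, $\Phi-\Phi(x_0)=F^m$ near $x_0$, with $F$ quasiconformal and $m\ge1$. Quasiconformal maps and their inverses are locally H\"older and preserve $H^1_{loc}$ (see \cite[Chapters 3 and 5]{AIM}).

Thus a neighborhood of $x_0$ is identified with a flat cone $\Sigma$ of angle $2\pi m$, on which $\sigma$ is H\"older. The cone has local coordinates $z=(x,y)=\Phi-\Phi(x_0)$, and $R=|z|$ is the distance to the vertex. A change of variables and \eqref{psi2} show that, for functions supported there,
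\begin{itemize}
\item the Dirichlet form becomes $\int_\Sigma(\sigma\phi_x\phi'_x+\sigma^{-1}\phi_y\phi'_y)$;
\item $\int|\nabla u\wedge\nabla\zeta|$ becomes $\int_\Sigma|\zeta_x|$;
\item $E(\phi)$ is comparable to $\int_\Sigma\psi(\e,\e+\nabla\phi)$, where $\e=(0,1)$.
\end{itemize}
Let $\chi$ be a smooth function of $R$. It satisfies $|\nabla\chi|\le C|\nabla u|$ in $\Omega$. From now on we compute on $\Sigma$.

With $t=2^{-l}$, put
\[
r=\min\{t\sqrt R,R/4\},\qquad \mu_t=\min\{1,t/\sqrt R\},\qquad X_\xi(z)=z+r(z)\xi\quad(|\xi|\le1).
\]
Since $|\nabla r|\le\min\{1/4,\mu_t\}$, the maps $X_\xi$ are uniformly bi-Lipschitz on $\Sigma$, and $|DX_\xi-Id|\le\mu_t$. Let $\rho$ be a smooth radial probability density in the unit disc. Let $\eta_t=\eta(R/t^2)$, where $\eta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Let $\bar\phi_t$ be the mean of $\phi$ on $\{t^2/2<R<3t^2\}$. Define
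\[
S_t\phi=\int\rho(\xi)\,\phi\circ X_\xi\,d\xi,\qquad M_l\phi=\eta_tS_t\phi+(1-\eta_t)\bar\phi_t .
\]
By the chain rule, and Poincar\'e's inequality on this annulus,
\[
\nabla M_l\phi=\eta_tS_t\nabla\phi+e_t ,
\]
where $e_t$ is supported in $\{R\ge t^2\}$ and
\[
\|e_t\|_{L^2(h<R<2h)}\le C\,t\,h^{-1/2}\,\|\nabla\phi\|_{L^2(h/4<R<8h)}\qquad(h>0).
\]
So $M_l$ is uniformly bounded. Property (M1) holds for smooth functions that are constant near the vertex, and hence by density.

Summing a geometric series in $t$ on each dyadic annulus gives $\|\sum_{l=N+1}^{2N} e_t\|\le C\|\nabla\phi\|$. The kernel of $\sigma^{\pm1}\eta_tS_t\chi$ is
\[
\sigma^{\pm1}(z)\,\eta_t(z)\,r(z)^{-2}\rho\big((z'-z)/r(z)\big)\chi(z').
\]
Its antisymmetric part is supported in $\{R(z)\ge t^2/2,\ \operatorname{dist}(z,z')\le2r(z)\}$. There it is bounded by $C(\mu_t(z)+t^{\gamma})r(z)^{-2}$ for some $\gamma>0$. Since $\sum_l(\mu_t+t^\gamma)1_{\{R\ge t^2/2\}}\le C$, Schur's test proves (M4).

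For (M2), put $T=DX_\xi^T$ and $q=\e+(\nabla\phi)\circ X_\xi$. By \eqref{psi1} and \eqref{psi2},
\[
\psi\big(\e,2\e+\nabla(\phi\circ X_\xi)\big)\le\psi(\e,Tq)+\psi(\e,2\e-T\e)\le C\psi(\e,q)+C\mu_t^2(1+|q|).
\]
We have $\|\mu_t^2\|\le Ct^2\sqrt l$. So by convexity the region $R\ge2t^2$ contributes at most $CE(\phi)+Ct^2\sqrt l$ to $E(M_l\phi/2)$. The remaining region contributes at most $C\int_{R<2t^2}|\nabla M_l\phi|\le Ct^2$.

Finally, differentiating the kernel gives
\[
\|\nabla M_l\phi\|^2\le Ct^{-2}\int_\Sigma\frac{\phi^2}{\sqrt{R^2+t^4}} .
\]
The weight in this integral is the $x$-derivative of $\operatorname{arsinh}(x/\sqrt{y^2+t^4})$, a function bounded by $Cl$. Integrating by parts, we see that the integral is at most $Cl\int_\Sigma|(\phi^2)_x|\le ClE(\phi)$. This proves (M3) and completes the proof.\eop

\begin{remark}\rm
Suppose Step 1 is solved with summable errors $\alpha_k$ in $\nabla v^k$, as in the approximate algorithm of \cite{MNT}. By Lemma \ref{Lne}, the approximate run stays within $C\sum_{k\ge m}\alpha_k$ of the exact run restarted at step $m$. Hence the strong limits in Theorems \ref{T1} and \ref{T2} persist.
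\end{remark}

\section{Failure of strong convergence for general weights}

In this section we prove Theorem \ref{T3}. The weight is a series with rapidly decreasing coefficients, so the algorithm enforces its terms one after another.

Let $u\in C^\infty(\overline\Omega)$. For $m\geq1$, let $a_m,\bar b_m$ be smooth on $\overline\Omega$, with $(u,\bar b_m)$ an optimal pair for the weight $a_m$. Let $E_m$ be the corresponding functional, and put
\[
\mathcal C_m=\{w\in H^1_0(\Omega):E_1(w)=\dots=E_m(w)=0\}.
\]

\begin{lemma}\label{Lab}
Let $c_m\in\mathcal C_m$ and $\nu=\|\nabla c_1\|>0$. Suppose that there are $\eta_m\ge0$ with
\begin{equation}\label{dual}
\ip{\nabla(c_{m+1}-c_m)}{\nabla w}\ge-\eta_m\|\nabla w\|\quad(w\in\mathcal C_m),\qquad \sum\eta_m\le\nu/16 .
\end{equation}
Then there are $\kappa_m>0$ and $k_m\to\infty$ such that $a=\sum\kappa_ma_m$ is smooth, $u$ solves \eqref{P}, and the run with $b^0=0$, $d^0=\nabla(u+c_1)$ satisfies $\ip{\nabla w^{k_m}}{\nabla c_m}\ge\nu^2/8$ for all $m$.
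\end{lemma}
{\bf Proof.} We take $\kappa_m$ so small that $a$ and $\bar b=\sum\kappa_m\bar b_m$ converge in $C^\infty$ and $\|a\|\le\nu/2$. Then $(u,\bar b)$ is an optimal pair and $E=\sum\kappa_mE_m$. For $a$ and for each of its partial sums, $w^0=c_1$ and $\|y^1\|^2\le5\nu^2/4$. In particular $\|\nabla w^k\|\le2\nu$.

Put $k_0=0$, and suppose that $\kappa_1,\dots,\kappa_m$ and $k_{m-1}$ are chosen. In the run with weight $\sum_{l\le m}\kappa_la_l$ we have $E(w^k)\le\tau_k+C\|Q\epsilon^k\|\to0$. So all weak cluster points of $w^k$ lie in $\mathcal C_m$, and there is $k_m>k_{m-1}$ with
\[
\ip{\nabla(c_{m+1}-c_m)}{\nabla w^{k_m}}>-2\nu\eta_m-2^{-m-4}\nu^2 .
\]
A fixed iterate depends continuously on the weight in $L^2$. By requiring the later $\kappa_l$ to be small, we ensure that this inequality holds for the final weight too, and that
\[
k_mE(c_m)=k_m\sum_{l>m}\kappa_lE_l(c_m)\le2^{-m-4}\nu^2 .
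\]
Each $\kappa_l$ is subject to only finitely many conditions.

Now apply \eqref{test} with $\phi=c_l$ between $k_{l-1}$ and $k_l$, for $l\le m$, and add. We obtain
\[
\ip{\nabla w^{k_m}}{\nabla c_m}\ge\nu^2-\sum_k\tau_k-2\nu\sum_l\eta_l-\frac{\nu^2}8\ge\frac{\nu^2}8 .
\]
\eop

{\bf Proof of Theorem \ref{T3}.} After a translation and dilation we may assume $[-4,4]^n\subset\Omega$. Write $x=(x',t)$ with $x'\in\R^{n-1}$. Let $u=U(x_1)$, where $U$ is smooth and nondecreasing, $U=0$ on $[-3,3]$, and $U=\pm1$ for $\pm x_1\ge4$. We construct $c_m$ and $(a_m,\bar b_m)$ in four steps.

\medskip
\emph{Step 1: a moving front.} Fix a large integer $q$. For $g\ge0$ put $q_g=4^gq$, $K_g=q_g^2$ and $N_g=q_g^3$. We drop the index $g$ when it is clear.

Divide $[0,1]$ alternately into $2N+2$ equal \emph{gaps}, of total length $1/N$, and $2N+1$ equal \emph{cells}, numbered $l=-N,\dots,N$. For $K-N\le j\le0$, let $h_j=0$ in the gaps and
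\[
h_j=\max\{-1,\min\{(l-j)/K,1\}\}\quad\hbox{on cell }l .
\]
Let $W_j$ be the interval from the midpoint of the gap before cell $j-K$ to the midpoint of the gap after cell $j+K$. With $\gamma_j=\int_0^1h_j$, we have
\begin{gather}
0\le\gamma_j\le1,\qquad\gamma_0=0,\qquad \int_{W_j}h_{j'}\le0\quad(j'\ge j),\label{h1}\\
\|h_{K-N}-1\|+\sum_{j<0}\|h_{j+1}-h_j+K^{-1}1_{W_j}\|\le C\sqrt{K/N}+C\sqrt N/K\le Cq_g^{-1/2}.\label{h2}
\end{gather}
Indeed, $h_{K-N}=1$ off the gaps and $2K$ cells, and $h_{j+1}-h_j=-K^{-1}1_{W_j}$ off the gaps and one cell.

\medskip
\emph{Step 2: repetition at smaller scales.} For small $\ell>0$ let $\mathcal I_1=\{[-\ell,0],[0,\ell]\}$. Let $F_1=1$ on the first interval, $-1$ on the second, and $0$ elsewhere.

Suppose $F_g$ is constant on each $I\in\mathcal I_g$ and vanishes elsewhere. Transport Step 1 to each $I$ by the increasing affine map, obtaining $h_j^I$ and $W_j^I$. Put $F_{g,j}=F_gh_j^I$ on $I$, and $0$ off these intervals. Let $\mathcal I_{g+1}$ be the family of all the new cells, and let $F_{g+1}=F_{g,0}$. All these functions are bounded by $1$ and have integral $0$.

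Let $C_g$ and $C_{g,j}$ be their compactly supported primitives. Let $\ell_g$ be the length of the intervals in $\mathcal I_g$, and $\ell_0=\ell$. The function $T_{g,j}=C_{g,j}-\gamma_jC_g$ vanishes off $\bigcup\mathcal I_g$ and is bounded by $2\ell_g$. Moreover $T_{g,0}=C_{g+1}$. Since $\ell_{g+1}\le\ell_g/N_g$, we can choose $\ell\le1/4$ so that $N_g^4\ell_{g-1}\le1$ for all $g\ge1$.

Let $D_g=[-r_g,r_g]^{n-1}$, where $r_{-1}=2$ and $r_g=r_{g-1}-N_g^{-4}>1$. Take smooth $\zeta_g(x')$ with $0\le\zeta_g\le1$, equal to $1$ near $D_g$, compactly supported in the interior of $D_{g-1}$, and with $|\nabla\zeta_g|\le CN_g^4$. Define
\[
G_g=\zeta_{g-1}C_g,\qquad G_{g,j}=\gamma_jG_g+\zeta_gT_{g,j},\qquad\hbox{so that}\quad G_{g,0}=G_{g+1}.
\]
These functions are bounded by $1$ and Lipschitz with a constant $C(n)$, and $G_g\to0$ uniformly. Near $D_g\times\R$ we have $G_{g,j}=C_{g,j}(t)$. As $|D_{g-2}\setminus D_g|\le CN_g^{-4}$,
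\begin{equation}\label{edge}
\|\nabla G_g-1_{D_g}F_g\e_n\|+\|\nabla G_{g,j}-1_{D_g}F_{g,j}\e_n\|\le C\sqrt\ell\,N_g^{-2}.
\end{equation}
Order the functions in a single list: $G_1$ first, and then the $G_{g,j}$ lexicographically. We call $g$ the generation of $G_{g,j}$.

\medskip
\emph{Step 3: the weights.} A \emph{plate} of generation $g$ is a box $D_g\times S$, where $S$ is the closed middle third of a gap of some $I\in\mathcal I_g$. All plates are pairwise disjoint.

Fix $g$, $j<0$ and $I\in\mathcal I_g$, and consider the two plates at the ends of $W_j^I$. Call the upper one $\Pi^-$ if $F_g|_I\ge0$, and otherwise call the lower one $\Pi^-$. Call the other one $\Pi^+$. Every function $c$ of the list, from $G_{g,j}$ on, is constant on these plates, with values
\begin{equation}\label{order}
c^-\le c^+ .
\end{equation}
In generation $g$ this follows from \eqref{h1}. In generation $g+1$, $c$ is a nonnegative multiple of $G_{g,0}$ on these plates. In later generations $c$ vanishes on them.

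We join the two plates by a wire. Choose $\xi\in(r_{g+1},r_g)$ so that $\{x_2=\xi\}$ misses $\supp\zeta_{g+1}\times\R$, with different values of $\xi$ for different triples $(g,j,I)$. Here we use $n\ge3$. The two-dimensional plane $\{x_2=\xi,\ x_3=\dots=x_{n-1}=0\}$ meets the plates in finitely many disjoint rectangles. In this plane draw a smooth simple curve $\Gamma$ as follows. It runs from $x_1=-\infty$ to $x_1=+\infty$, coincides with the line $t=0$ for $|x_1|\ge5/2$, and otherwise stays in $|x_1|<5/2$, $|t|<2$. It passes through the interior of $\Pi^-$, leaves $\Pi^-$ for good, then passes through the interior of $\Pi^+$. It meets no other plate.

Take thin tubes around these curves. We may assume that they are pairwise disjoint, and that the tube around $\Gamma$ misses $\supp\zeta_{g+1}\times\R$ and all plates except $\Pi^\pm$. In this tube let $s(x)$ be the arclength parameter of the nearest point of $\Gamma$. Then $u$ is a nondecreasing function of $s$.

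Let $c$ be a function of generation $g$ or $g+1$, from $G_{g,j}$ on. Choose $s_1<s_2$ strictly between the visits of the tube to $\Pi^-$ and to $\Pi^+$. In the tube define
\[
\phi=c^-(1+U(x_1))\quad(s\le s_1),\qquad \phi=c^+(1-U(x_1))\quad(s\ge s_2),
\]
and let $\phi$ be affine in $s$ in between. By \eqref{order}, $u+\phi$ is a nondecreasing function of $s$. Also $\phi=c$ on the parts of $\Pi^\pm$ in the tube, and $\phi=0$ for $|x_1|\ge4$.

Replace $c$ by $c+\theta(\phi-c)$, where $\theta$ is a Lipschitz cutoff supported in the tube and equal to $1$ near $\Gamma$. This does not change $c$ on any plate, and $c$ remains in $H^1_0(\Omega)$. Functions of later generations vanish in the tube and need no change. Since $\Gamma$ has codimension at least two, $\|\theta\|_{H^1(\Omega)}$ can be made arbitrarily small. Each tube changes only finitely many functions, so the sum of the $H^1$ norms of all the changes can be made as small as we wish. We also replace $G_1$ by a nearby function in $C_c^\infty(\Omega)$. Call the resulting list $c_1,c_2,\dots$.

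Let $a_\Gamma\ge0$ be a smooth function of the distance to $\Gamma$, positive exactly in a thinner tube contained in $\{\theta=1\}$. Put $\bar b_\Gamma=a_\Gamma\nabla s/|\nabla s|$. This field is divergence free. Indeed, in tubular coordinates $(s,y)$ defined by a parallel normal frame, the volume element is $|\nabla s|^{-1}ds\,dy$ and $\bar b_\Gamma=a_\Gamma(y)|\nabla s|\,\partial_s$. For each plate let $a_\Pi\ge0$ be smooth and positive exactly in its interior.

If $c_m$ comes from $G_{g,j}$ with $j<0$, set
\[
a_m=\sum_{I\in\mathcal I_g}(a_\Gamma+a_{\Pi^-}+a_{\Pi^+}),\qquad \bar b_m=\sum_{I\in\mathcal I_g}\bar b_\Gamma .
\]
For the other $m$, set $a_m=0$ and $\bar b_m=0$. The condition $E_m(w)=0$ says exactly that $u+w$ is constant on each of the plates involved, and is a nondecreasing function of $s$ in each tube $\{a_\Gamma>0\}\cap\Omega$. Hence $(u,\bar b_m)$ is an optimal pair for $a_m$, and $c_m\in\mathcal C_m$.

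\medskip
\emph{Step 4: verification of \eqref{dual}.} Let $c_m$ come from $G_{g,j}$ with $j<0$, and let $w\in\mathcal C_m$. As $u=0$ on the plates, Step 3 gives $w|_{\Pi^-}\le w|_{\Pi^+}$ for every $I\in\mathcal I_g$. Integrating in $t$, we find that
\[
V=-K^{-1}\sum_IF_g\,1_{D_g\times W_j^I}\,\e_n\qquad\hbox{satisfies}\qquad\ip V{\nabla w}\ge0 .
\]
So the first inequality in \eqref{dual} holds with $\eta_m=\|\nabla(c_{m+1}-c_m)-V\|$. For the other $m$, take $\eta_m=\|\nabla(c_{m+1}-c_m)\|$. If the changes in Step 3 are small enough, \eqref{h2} and \eqref{edge} give
\[
\sum_m\eta_m\le C\sqrt\ell\sum_{g\ge1}\big(q_g^{-1/2}+N_g^{-1}\big)\le C\sqrt{\ell/q},\qquad \nu\ge\sqrt\ell,
\]
with $C=C(n)$. Thus \eqref{dual} holds when $q$ is large.

Apply Lemma \ref{Lab} and put $u_f=u+c_1$. Suppose that $\nabla w^k$ converges in measure. Being bounded in $L^2$, it then converges in $L^1$ to a field in $L^2$. Let $m$ run through the indices corresponding to $G_{g,0}$. The fields $\nabla G_{g,0}$ are uniformly bounded and tend weakly to $0$, and $\|\nabla(c_m-G_{g,0})\|\to0$. Hence $\ip{\nabla w^{k_m}}{\nabla c_m}\to0$, contrary to Lemma \ref{Lab}. So $\nabla w^k$ does not converge in measure, and neither do $\nabla v^k$ and $d^k$.\eop

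\subsection*{Conclusion}

For general nonnegative weights, even smooth ones, the alternating split Bregman algorithm may converge only weakly. For the weights of conductivity imaging it converges in $W^{1,p}$ for all $p<2$, and its output converges in measure to the conductivity. With H\"older regularity, convergence in $H^1$ can fail only by concentration at zeros of the current, and we have excluded this at interior zeros in the plane and at nondegenerate saddles in higher dimensions.

\end{document}
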